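\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large Families near the leaves of tree-valued Fleming--Viot processes:\\
exact rates and multiple mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
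At time $t$, the population of the tree-valued Fleming--Viot process consists
of $N^t_\ve$ families whose members are less than $\ve$ apart. Depperschmidt,
Greven and Pfaffelhuber (2013) proved that $\ve N^t_\ve\to2$ at all times. They
conjectured that the empirical law of the rescaled family sizes tends to an
exponential law, almost surely and uniformly in time.

We prove this conjecture and find the exact uniform rate in both statements.
The errors, divided by $\sqrt{\ve\log(1/\ve)}$, fill out an explicit compact
set of functions, and we compute the Hausdorff dimension of the times at which
a given function is approached. We then extend both laws of large numbers, at
all times simultaneously, to every $\Lambda$-coalescent that comes down from
infinity. No regularity of $\Lambda$ is assumed. With multiple mergers the
convergence is no longer uniform in time, and for Beta-coalescents we determine
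how its speed varies along the path.
\end{abstract}

\section{Introduction and background}
Cutting Kingman's coalescent \cite{Ki82} at a small depth $\ve$ leaves about
$2/\ve$ families. Their sizes resemble a sample from the exponential law with
mean $\ve/2$; see Section~4.2 of \cite{Al99}, and \cite{DPS15} for large
deviations. An evolving population has one such tree at each time. These trees
form the tree-valued Fleming--Viot process, constructed in \cite{GPW13} and,
with mutation and selection, in \cite{DGP12}. Since there are uncountably many
times, an almost sure property of a single tree may fail somewhere along the
path.

Depperschmidt, Greven and Pfaffelhuber \cite[Theorem~1]{DGP13} showed that the
law of large numbers for the number of families never fails. For the family
sizes they treated a second moment, with convergence in probability
\cite[Theorem~3]{DGP13}. They left open its almost sure convergence, as well as
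the uniform convergence of the whole empirical distribution
\cite[Remarks~3.9 and~3.10]{DGP13}. We know of no later progress on these
questions.

For coalescents with multiple mergers, the corresponding results that we know
concern one fixed time. Berestycki, Berestycki and Limic \cite{BBL10} found the
asymptotic number of families for every $\Lambda$-coalescent that comes down
from infinity. Limic and Talarczyk \cite{LT15} identified its stable
fluctuations for Beta-like measures. Bertoin and Le~Gall \cite{BLG06} obtained
the empirical law of the family sizes, in probability, under regular variation
with index in $(1,2)$; see also \cite{BBS07} for Beta-coalescents. The evolving
$\Lambda$-tree was constructed pathwise by Gufler \cite{Gu18}.

\medskip\textbf{Goals:} We address two questions. The first is how far the
evolving Kingman tree strays from its typical shape. Theorems~\ref{T1}
and~\ref{T2} answer it with exact constants, and they contain the conjecture
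of \cite{DGP13}. The second is for which resampling mechanisms the laws of
large numbers hold at all times. By Theorems~\ref{T3} and~\ref{T4}, coming down
from infinity is the only requirement on $\Lambda$. To our knowledge
Theorem~\ref{T4} is new in this generality even at a fixed time.
Theorem~\ref{T5} describes the times of slow convergence for Beta-like
measures.

\medskip\textbf{Methods:} We work with the lookdown construction \cite{DK99}.
In the Kingman case, the families over two adjacent time intervals arise from
a branching model by conditioning on an event of polynomially small
probability. This suffices to transfer strong concentration bounds. For
general $\Lambda$ we follow \cite{BBL10} in comparing the logarithm of the
number of lineages with a differential equation. We split the noise into a
L\'evy process, which is shared by the trees at all times, and a remainder
that is small enough for a union bound. At a fixed time, a L\'evy process plays
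a similar role in \cite{LT15} and, for coalescents with dust, in \cite{KSW18}.

\medskip\textbf{Outline:} Section~\ref{S:model} sets up the model and
Section~\ref{S:res} states the results. The Kingman case is proved in
Section~\ref{S:king}. Section~\ref{S:prep} prepares two estimates for general
$\Lambda$, from which Section~\ref{S:lambda} derives the remaining theorems.

\section{The tree-valued Fleming--Viot process}\label{S:model}

\begin{notation}
We write $[n]=\{1,\dots,n\}$ and $[\infty]=\mathbb N$. The supremum norm is
$\|\cdot\|$, Hausdorff dimension is $\dim$, and $|I|$ is the length of an
interval or the size of a finite set. Throughout, $\TT\subset(0,\infty)$ is a
compact interval of positive length and $T=\max\TT$. Constants $C$ may change
from line to line. In almost sure statements, the thresholds implicit in
``small $\ve$'' and ``large $k$'' are random.
\end{notation}

\subsection{The resampling mechanism}
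Let $\Lambda$ be a measure on $[0,1)$ with total mass
$|\Lambda|\in(0,\infty)$. Put $c=\Lambda(\{0\})$,
$\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1)$, and
\[
 \psi(q)=\frac c2q^2+\int(e^{-qx}-1+qx)\,\nu(dx),\qquad h(q)=\frac{\psi(q)}q .
\]
The function $h$ is increasing, while $\psi(q)/q^2$ is non-increasing and at
most $|\Lambda|/2$. Our standing assumption is
\begin{equation}\label{cdi}
 \int_1^\infty\frac{dq}{\psi(q)}<\infty ,
\end{equation}
which is equivalent to coming down from infinity \cite{BLG06}. For
$\lambda\in(0,\infty]$ define $v_r(\lambda)$ by
$\int_{v_r(\lambda)}^\lambda dq/\psi(q)=r$, and let $v_r=v_r(\infty)$. Then
$\partial_rv_r(\lambda)=-\psi(v_r(\lambda))$, and
\begin{equation}\label{vfacts}
 0\le\partial_r\frac1{v_r(\lambda)}\le\frac{|\Lambda|}2,\qquad
 \partial_\lambda v_r(\lambda)=\frac{\psi(v_r(\lambda))}{\psi(\lambda)}\le1,
 \qquad \partial_r(rv_r)\le0 .
\end{equation}
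The last inequality holds because
$r\ge\int_{v_r}^\infty v_r^2\,dq/(q^2\psi(v_r))=v_r/\psi(v_r)$. The function
$v_r(\cdot)$ is the bounded Laplace exponent of the continuous-state branching
process with mechanism $\psi$ at time $r$. So there is a probability measure
$m_r$ on $(0,\infty)$ with
\begin{equation}\label{mdef}
 v_r(\lambda)=v_r\int(1-e^{-\lambda y})\,m_r(dy).
\end{equation}
Its mean is $1/v_r$, since $v_r(\lambda)\sim\lambda$ as $\lambda\to0$. In the
\emph{Kingman case} $\Lambda=\delta_0$ we have $v_r=2/r$, and $m_r$ is
exponential with mean $r/2$.

\subsection{Construction and families}
The lookdown model has one individual at each level $i\in\mathbb N$. It is
driven by a Poisson process of \emph{events} $(u,x,B)$, with time
$u\in\mathbb R$, size $x\in[0,1)$ and $B\subset\mathbb N$. Each pair
$B=\{i,j\}$ occurs at rate $c$ and has size $0$. Events of size $x>0$ occur at
rate $\nu(dx)$, and then $B$ contains each level independently with
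probability $x$. At an event, the individual at level $\min B$ puts offspring
on the other levels of $B$. The old individuals keep their order and fill the
remaining levels. We write $\Delta_u$ for the size of the event at time $u$,
and $\Delta_u=0$ if there is none.

A \emph{family of $(s,t]$} is the set of all levels at time $t$ with a given
ancestor at time $s$. The families form an exchangeable partition which depends
only on the events in $(s,t]$. It has the law of the $\Lambda$-coalescent at
time $t-s$. Its $i$th block, in the order of least elements, descends from
level $i$. Let $N_n(s,t)$ be the number of families that meet $[n]$, and
$N=N_\infty$. Then
\begin{equation}\label{flow}
 N_n(s,t)=N_{N_n(r,t)}(s,r),\qquad s<r<t .
\end{equation}
Thus $N_n(s,t)$ is non-decreasing in $n$, and can only drop when $(s,t]$ is
enlarged. Going back in time over an event reduces $y$ ancestors to
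$y-(|B\cap[y]|-1)^+$.

By Theorems~3.1 and~3.5 of \cite{Gu18}, the following holds almost surely for
all $t$. In the completion of the set of individuals under the genealogical
metric, the uniform law on the first $n$ levels at time $t$ converges weakly to
a measure $\mu_t$. This measure is c\`adl\`ag in $t$, and its support $U_t$ is
the compact closure of the population at time $t$. The isometry classes $X_t$
of $(U_t,r_t,\mu_t)$, $t\ge0$, form the neutral \emph{tree-valued
$\Lambda$-Fleming--Viot process}. As in \cite{DGP13}, we scale $r_t$ to be the
time back to the most recent common ancestor.

Distinct families are a positive distance apart. It follows that, for all
$s<t$ simultaneously, the families of $(s,t]$ have positive asymptotic
frequencies $F_i(s,t)$. These \emph{masses} are right-continuous in $t$ if
extinct families are given mass $0$. For $\ve<t$ they are, with $s=t-\ve$, the
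masses of the open $\ve$-balls of $X_t$, whatever the initial state. We write
\[
 N^t_\ve=N(t-\ve,t),\qquad F_i^t(\ve)=F_i(t-\ve,t),\qquad
 G^t_\ve(y)=\#\{i:F_i^t(\ve)>y\}.
\]
Closed $\ve$-balls are open balls of a slightly larger radius, so the limit
theorems below hold for them too.

Now fix $s$ and give the individuals at time $s$ independent uniform colours
in $[0,1]$, which their descendants inherit. Let $\zeta_t$ be the empirical
colour distribution at time $t>s$. Its atoms have masses $F_i(s,t)$. In the
Kingman case $\zeta$ is the measure-valued Fleming--Viot process without
mutation \cite{DK99}, so each mass evolves as a Wright--Fisher diffusion. We
also need the following standard fact.

\begin{lemma}[Sampling]\label{L:sample}
Let $s<t_1<\dots<t_j$. Given $\zeta_{t_1},\dots,\zeta_{t_j}$, the colours of
the levels at time $t_j$ are independent with law $\zeta_{t_j}$.
\end{lemma}
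\begin{proof}
Use induction, with $t_0=s$. Given $\zeta_{t_1},\dots,\zeta_{t_{j-1}}$, the
colours at time $t_j$ arise by painting the blocks of an independent
exchangeable partition with i.i.d.\ colours. They are therefore exchangeable,
and de~Finetti's theorem applies.
\end{proof}

\section{Results}\label{S:res}

\subsection{Path properties: exact rates in the Kingman case}
In this subsection $\Lambda=\delta_0$. The process may have any initial state,
and mutation and selection as in \cite{DGP12}. We record the number and the
sizes of the families in one function,
\[
 Z^t_\ve(x)=\frac{\frac\ve2\,G^t_\ve(\ve x/2)-e^{-x}}{\sqrt{\ve\log(1/\ve)}},
 \qquad x\in[0,\infty].
\]
For absolutely continuous $g$ with $g(\infty)=0$ and
$\int_0^\infty g(x)\,dx=0$, put
\[
 Q(g)=g(0)^2+\int_0^\infty g'(x)^2e^x\,dx ,
\]
and let $Q(g)=\infty$ for all other $g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{holder}
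 |g(x)-g(x')|^2\le Q(g)\,|e^{-x}-e^{-x'}| .
\end{equation}
The sets $\KK_r=\{g:Q(g)\le r\}$ are closed and, by \eqref{holder}, compact in
the supremum norm.

\begin{theorem}[Functional limit law along paths]\label{T1}
Almost surely,
\[
 \{Z^t_\ve:t\in\TT\}\xrightarrow{\ \ve\to0\ }\KK_1
\]
in the Hausdorff distance induced by the supremum norm.
\end{theorem}

\begin{corollary}[Number and sizes of families]\label{C}
Almost surely,
\begin{align}
 \lim_{\ve\to0}\ \sup_{t\in\TT}\
 \frac{|\ve N^t_\ve-2|}{\sqrt{\ve\log(1/\ve)}}&=\frac2{\sqrt3},\label{C1}\\
 \lim_{\ve\to0}\ \sup_{t\in\TT}\ \sup_{x\ge0}\
 \frac{\big|\frac\ve2\sum_i\ind{F_i^t(\ve)<\ve x}-(1-e^{-2x})\big|}
      {\sqrt{\ve\log(1/\ve)}}&=\sigma,\label{C2}
\end{align}
where
\[
 \sigma^2=\tfrac13\max_{x\ge0}\big(1+(1+2x)e^{-x}-2(1+x+x^2)e^{-2x}\big),
 \qquad \sigma\approx0.69 .
\]
Moreover, almost surely and uniformly in $t\in\TT$, for each $p\in\mathbb N$,
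\begin{equation}\label{C3}
 \Big(\frac2\ve\Big)^{p-1}\sum_iF_i^t(\ve)^p\xrightarrow{\ \ve\to0\ }p!,\qquad
 (\lambda+1)\int e^{-\lambda r_t}\,d\mu_t^{\otimes2}
 \xrightarrow{\ \lambda\to\infty\ }1 .
\end{equation}
\end{corollary}

\begin{remark}[The open questions of \cite{DGP13}]
Statement \eqref{C1} sharpens Theorem~1 of \cite{DGP13}, and \eqref{C3} gives
the almost sure version of its Theorem~3. The conjecture in its Remark~3.10 is
that the supremum of the numerator in \eqref{C2} tends to $0$. It is formulated
there for $t\in[0,T]$. For a stationary process this follows by a shift of
time. For a general initial state one has to stay away from $t=0$.
\end{remark}

\begin{theorem}[Dimension of exceptional times]\label{T2}
Almost surely, for all $g\in\KK_1$, all $a\in[0,1]$ and both signs,
\begin{align*}
 \dim\Big\{t\in\TT:\liminf_{\ve\to0}\|Z^t_\ve-g\|=0\Big\}&=1-Q(g),\\
 \dim\Big\{t\in\TT:\limsup_{\ve\to0}
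 \frac{\pm(\ve N^t_\ve-2)}{\sqrt{\frac43\ve\log(1/\ve)}}\ge a\Big\}&=1-a^2 .
\end{align*}
\end{theorem}

\begin{remark}[Brownian counterparts]
The form of these results is modelled on the fast points of Brownian motion
\cite{OT74} and their functional version \cite{DM98}. The closest relative of
\eqref{C1} is Khoshnevisan's exact uniform rate in the downcrossing
approximation of Brownian local time \cite{Kh94}. See \cite{BB09} for the link
between Brownian excursions and Kingman's coalescent.
\end{remark}

\subsection{Path properties: multiple mergers}
Now let $\Lambda$ be any measure that satisfies \eqref{cdi}, and let the
process be neutral, with any initial state. Define a c\`adl\`ag L\'evy process
$L$ by $L_0=0$ and
\[
 L_t-L_s=\lim_{\kappa\downarrow0}\Big(-\sum_{s<u\le t,\ \Delta_u>\kappa}
 \log(1-\Delta_u)-(t-s)\int_{(\kappa,1)}x\,\nu(dx)\Big).
\]
Equivalently, $L$ is the compensated sum of the $\Delta_u$ plus the sum of the
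$\varphi(\Delta_u)$, where $\varphi(x)=-\log(1-x)-x$. For an interval $I$ put
\[
 \omega(I)=\sup_{u,u'\in I}|L_u-L_{u'}|+|\Lambda|\,|I| .
\]

\begin{theorem}[Number of families at all times]\label{T3}
Let $0<\theta<\frac12$. Almost surely, for all small $\ve$,
\begin{equation}\label{main3}
 \Big|\log\frac{N^t_\ve}{v_\ve}\Big|\le\omega\big([t-\ve,t)\big)+v_\ve^{-\theta}
 \qquad\text{for all }t\in\TT .
\end{equation}
In particular,
$\PP\big(\lim_{\ve\to0}N^t_\ve/v_\ve=1\text{ for all }t>0\big)=1$.
\end{theorem}

\begin{remark}[Sharpness]
By \eqref{C1}, one cannot take $\theta=\frac12$. Next, consider an event
$(u,x,B)$ with $x>0$ and let $t\downarrow u$. Then $N(u,t)/v_{t-u}\to1$ by
\eqref{main3}, and so $N(u-,t)/v_{t-u}\to1-x$, because $B$ has frequency $x$.
Hence the factor $1$ in front of $\omega$ cannot be lowered. It also follows
that the convergence is almost surely locally uniform in $t$ if and only if
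$\nu=0$.
\end{remark}

\begin{theorem}[Family sizes at all times]\label{T4}
Almost surely, for all $t>0$,
\begin{equation}\label{main4}
 \sup_{y\ge0}\Big|\frac{G^t_\ve\big((1-\Delta_t)y\big)}{v_\ve}
 -m_\ve\big((y,\infty)\big)\Big|\xrightarrow{\ \ve\to0\ }0 .
\end{equation}
\end{theorem}

The laws $m_\ve$ need not converge under any rescaling, which is why
\eqref{main4} has a moving target. We do not obtain a rate in \eqref{main4}.
The speed of convergence in Theorem~\ref{T3} is measured by
\[
 H(t)=\liminf_{\ve\to0}\frac{\log|N^t_\ve/v_\ve-1|}{\log\ve}.
\]
The next result covers the Beta$(2-\alpha,\alpha)$-coalescents.

\begin{theorem}[Times of slow convergence]\label{T5}
Suppose that $c=0$ and $\nu([x,1))\asymp x^{-\alpha}$ as $x\to0$, where
$1<\alpha<2$. Almost surely, $H(t)\le1/\alpha$ for all $t>0$, and
\[
 \dim\{t\in\TT:H(t)\le\beta\}=\alpha\beta
 \qquad\text{for all }\beta\in[0,1/\alpha].
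\]
\end{theorem}

The exponent $\alpha\beta$ is the one in Jaffard's spectrum for L\'evy
processes \cite{Ja99}, and our proof uses his idea of approximating $t$ by jump
times. Results for stable branching trees that hold at all levels are in
\cite{Ba15}.

\subsection{Strategy of proofs}
In the Kingman case, a moderate deviation estimate handles a single tree. The
main work is to show that $Z^t_\ve$ hardly changes when $t$ and $\ve$ move by a
small fraction of $\ve$. This leaves about $1/\ve$ independent trees.

For general $\Lambda$, the function $v_\ve$ can grow faster than any power of
$1/\ve$, so our error probabilities have to be small in terms of $v_\ve$. We
obtain such bounds for the ancestors of $n$ individuals, uniformly in $n$.
Varying $n$ then gives the Laplace transform of the family sizes.

\section{Proof of Theorems~\ref{T1} and~\ref{T2} and of
Corollary~\ref{C}}\label{S:king}
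On $[0,T]$, the law of the process with selection is absolutely continuous with
respect to the neutral law \cite[Theorem~2]{DGP12}. Without selection, mutation
does not affect the genealogy. So we may use the lookdown model with
$\Lambda=\delta_0$. In this section
\[
 n=2/\ve,\qquad \ell=\log(1/\ve),\qquad b=b(\ve)=\sqrt{2n\ell}.
\]
For $I=(t-\ve,t]$ we write $N(I),G_I,Z_I$ for $N^t_\ve,G^t_\ve,Z^t_\ve$, and
$\bar G_I(y)=G_I(y)-ne^{-ny}$. Thus $Z_I(x)=\bar G_I(x/n)/b$. Given $N(I)=k$,
the masses in random order are uniformly distributed on the simplex
\cite{Ki82}.

\subsection{Preparation: comparison with a branching model}

\begin{lemma}[Tails of the number of families]\label{L:N}
If $\ve\to0$, $z\to\infty$ and $z=o(\sqrt n)$, then
$\log\PP\big(\pm(N^t_\ve-n)>z\sqrt n\big)\sim-\frac32z^2$.
\end{lemma}
\begin{proof}
We have $\PP(N^t_\ve>k)=\PP(T_k>\ve)$, where $T_k$ is a sum of independent
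exponential variables with rates $\binom j2$, $j>k$. Its mean is $2/k$ and its
variance is $\sigma_k^2\sim4/(3k^3)$. For $\lambda=o(k^2)$ we have
$\log\EE e^{\lambda(T_k-2/k)}\sim\lambda^2\sigma_k^2/2$. By the
G\"artner--Ellis theorem \cite{DZ98},
$\log\PP(\pm(T_k-2/k)>w\sigma_k)\sim-w^2/2$ when $w\to\infty$ and
$w=o(\sqrt k)$. Finally, $k=n\pm z\sqrt n+O(1)$ gives
$\ve-2/k\sim\pm\sqrt3\,z\sigma_k$.
\end{proof}

\begin{lemma}[Increments]\label{L:inc}
Let $\eta,K>0$. If $\delta>0$ is small enough, then for small $\ve$ and
$|I|=\ve$, each of the following holds with probability at least $1-\ve^K$.
\begin{enumerate}
\item[(i)] $|Z_I(x)-Z_I(x')|\le\eta$ whenever $|e^{-x}-e^{-x'}|\le\delta$.
\item[(ii)] $\|\bar G_I-\bar G_J\|\le\eta b$, for a given interval $J\subset I$
that shares an endpoint with $I$ and satisfies
$\ve^6\le|I\setminus J|\le\delta\ve$.
\end{enumerate}
\end{lemma}
\begin{proof}
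We prove both bounds together, with $C\eta$ in place of $\eta$. Split $I$ into
an earlier interval $I_1$ and a later interval $I_2$, one of which is $J$. Put
$n_j=2/|I_j|$, so that $1/n=1/n_1+1/n_2$. Given $N(I_1)=k_1$ and $N(I_2)=k_2$,
the two mass vectors are independent and uniform on their simplices. Each
family of $I_2$ independently picks a family of $I_1$ as its parent, with
probability equal to the parent's mass. Merging families with the same parent
gives the families of $I$. Call the law of this configuration $P_{k_1,k_2}$.

\step{Step 1: The branching model.} The first generation has a Poisson$(n_1)$
number of individuals, with independent exponential weights of rate $n_1$. An
individual of weight $w$ has a Poisson$(n_2w)$ number of children, with
independent exponential weights of rate $n_2$. Let $N_j^*$ and $W_j$ be the
size and the total weight of generation $j$. Given $N_j^*=k_j\ge1$ and $W_j$
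for $j=1,2$, the configuration with weights divided by $W_j$ has law
$P_{k_1,k_2}$.

Let $G_j^*(y)$ count the individuals of generation $j$ with weight above $y$.
Let $G^*(y)$ count those of the first generation whose children have total
weight above $y$. The number $R$ of children of an individual satisfies
$\PP(R\ge i)=p^i$, where $p=n_2/(n_1+n_2)$. Given $R\ge1$, their total weight
is exponential with rate $n_2(1-p)=n$. Since also $n_1p=n$,
\[
 \EE G_j^*(y)=n_je^{-n_jy},\qquad \EE G^*(y)=ne^{-ny}.
\]
A bar will denote subtraction of the mean.

\step{Step 2: Concentration in the branching model.} Let $D$ be the sum, over
the first generation, of a function $\xi$ of an individual and its children.
Suppose that $n_1\EE[\xi^2e^{|\xi|}]\le\kappa n$ for a constant $\kappa$. Then
$\log\EE e^{\lambda\bar D}\le\kappa n\lambda^2/2$ for $|\lambda|\le1$. The
choice $\lambda=\pm\eta b/(\kappa n)$ gives, for small $\ve$,
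\begin{equation}\label{bern}
 \PP(|\bar D|>\eta b)\le2\ve^{\eta^2/\kappa}.
\end{equation}
We can take $\kappa=C\delta^{1/3}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $D=G^*(y)-G^*(y')$, where $0\le e^{-ny}-e^{-ny'}\le3\delta$. Here
$\xi$ is an indicator and $n_1\EE\xi\le3\delta n$.
\item[(b)] $J=I_2$ and $D=G^*(y)-G_2^*(y)$. Here $|\xi|\le(R-1)^+$ and
$p\le\delta$, so $n_1\EE[\xi^2e^{|\xi|}]\le Cn_1p^2\le C\delta n$.
\item[(c)] $J=I_1$ and $D=G^*(y)-G_1^*(y)$. Here $\xi=\ind{w'>y}-\ind{w>y}$,
where $w$ is the weight of the individual and $w'$ is the total weight of its
children. We have $\EE(w'-w)^2=2/(n_1n_2)\le4\delta/n_1^2$ and $n_1\le2n$, and
\[
 \PP(\xi\ne0)\le\PP\big(|w-y|\le\delta^{1/3}/n_1\big)
 +\PP\big(|w'-w|>\delta^{1/3}/n_1\big)\le6\delta^{1/3}.
\]
\end{enumerate}
Let $j$ be the index with $I_j=J$. Choose $O(n)$ points in $[0,\infty]$,
including both ends, between which $\EE G^*$ and $\EE G_j^*$ change by at most
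$1$. Apply \eqref{bern} at these points, and interpolate by the monotonicity
of $G^*$ and $G_j^*$. Outside an event of probability
$C\ve^{\eta^2/\kappa-2}$, we obtain
\begin{equation}\label{star}
 \|\bar G^*-\bar G_j^*\|\le C\eta b,\qquad
 |\bar G^*(y)-\bar G^*(y')|\le C\eta b\ \text{ if }
 |e^{-ny}-e^{-ny'}|\le2\delta .
\end{equation}

\step{Step 3: Conditioning.} By Lemma~\ref{L:N} there is $C_K$ such that, with
probability at least $1-\ve^K/2$, both numbers $k_i=N(I_i)$ satisfy
$|k_i-n_i|\le C_K\sqrt{n_i\ell}$. For such $k_1,k_2$ let
\[
 A_{k_1,k_2}=\{N_i^*=k_i\text{ and }1\le W_i\le1+\ve^6\text{ for }i=1,2\}.
\]
Write $\pi(k,\lambda)=e^{-\lambda}\lambda^k/k!$. The joint density of
$(N_1^*,W_1,N_2^*,W_2)$ is
\[
 \pi(k_1,n_1)\cdot n_1\pi(k_1-1,n_1w_1)\cdot
 \pi(k_2,n_2w_1)\cdot n_2\pi(k_2-1,n_2w_2).
\]
Stirling's formula gives
$\pi(k,\lambda)\ge C^{-1}k^{-1/2}e^{-(k-\lambda)^2/\lambda}$, and
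$n_i\le2\ve^{-6}$. Hence $\PP(A_{k_1,k_2})\ge\ve^{K'}$, where $K'$ depends only
on $K$.

Given $A_{k_1,k_2}$, the pair $(G^*(yW_2),G_j^*(yW_j))_{y\ge0}$ has the law of
$(G_I,G_J)$ under $P_{k_1,k_2}$. Replacing $y$ by $yW_i$ changes $e^{-ny}$ and
$e^{-n_jy}$ by at most $\ve^6$. So \eqref{star} implies (i) and (ii), with
$C\eta$ for $\eta$. The events $A_{k_1,k_2}$ are disjoint, and therefore the
probability of failure is at most $\ve^K/2+C\ve^{\eta^2/\kappa-2-K'}$. This is
below $\ve^K$ if $\delta$ is small.
\end{proof}

\begin{proposition}[Equicontinuity along paths]\label{P:equi}
For every $\eta>0$ there is $\delta\in(0,1)$ such that almost surely, for small
$\ve$,
\[
 \|Z^t_\ve-Z^{t'}_{\ve'}\|\le\eta\qquad\text{whenever }t\in[0,T],\
 |t-t'|\le\delta\ve,\ |\ve-\ve'|\le\delta\ve .
\]
Also, almost surely for small $\ve$, we have $F_i^t(\ve)\le C\ve\ell^2$ for all
$i$ and all $t\in[0,T]$.
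\end{proposition}
\begin{proof}
Take a small $\delta$ from Lemma~\ref{L:inc} with $K=20$. We prove the claim
with $C\eta$ and $\delta^2$ in place of $\eta$ and $\delta$. Let
$\rho=2^{-k}$. A \emph{grid interval} has endpoints in
$\rho^5\mathbb Z\cap[-1,T+1]$ and length in $[\rho/4,2\rho]$. There are
$O(\rho^{-9})$ of them, and $O(\rho^{-13})$ pairs with a common endpoint. By
the Borel--Cantelli lemma, almost surely for large $k$, statement (i) holds for
all grid intervals and (ii) holds for all admissible pairs.

In addition, for every grid interval $(s,t]$, no family has mass above
$\rho\log^2(1/\rho)$, and no mass $F_i(s,\cdot)$ moves by more than $\rho^2$
during $[t,t+\rho^5]$. Indeed, by Lemma~\ref{L:N} we may assume that
$1/(2\rho)\le N(s,t)\le9/\rho$. Given $N(s,t)=m$, the largest mass exceeds $y$
with probability at most $m(1-y)^{m-1}$. A Wright--Fisher diffusion moves by
$\rho^2$ in time $\rho^5$ with probability at most $2e^{-1/(2\rho)}$. These
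bounds are smaller than every power of $\rho$.

Now let $I=(s,t]$ be any interval in $(-1/2,T+1/2)$ with length in
$[\rho/3,3\rho/2]$. Let $I^-=(s',t']$ be the largest grid interval inside $I$,
and $I^+$ the smallest one containing $I$. Two applications of (ii) at $y=0$
give $N(I^-)-N(I^+)\le C\eta b(\rho)$. The families of $I$ arise from those of
$(s',t]$ by at most this many mergers of pairs, and each merger changes $G(y)$
by at most $1$. Furthermore,
\[
 G_{I^-}(y+\rho^2)\le G_{(s',t]}(y)\le G_{I^-}\big((y-\rho^2)^+\big).
\]
A shift of $y$ by $\rho^2$ changes the centring by $O(1)$. Together with (i),
this gives
\begin{equation}\label{offgrid}
 \|\bar G_I-\bar G_{I^-}\|\le C\eta b(\rho).
\end{equation}
Each family of $I$ lies in a family of $(\inf I^+,t]$, and so has mass at most
$\rho\log^2(1/\rho)+\rho^2$. This proves the last assertion.

Finally let $\rho/2<\ve\le\rho$, and let $t',\ve'$ be within $\delta^2\ve$ of
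$t,\ve$. Put $J=(t-\ve,t]^-$. By \eqref{offgrid} and two applications of (ii),
uniformly in $x$,
\[
 Z^{t'}_{\ve'}(x)=\frac{b(|J|)}{b(\ve')}\,Z_J\Big(\frac{\ve'}{|J|}\,x\Big)
 +O(\eta).
\]
Both ratios are $1+O(\delta^2)$. From (i) and $Z_J(\infty)=0$ we get
$\|Z_J\|\le2\eta/\delta$. Using (i) once more, we find
$\|Z^{t'}_{\ve'}-Z_J\|\le C\eta$. The same bound holds for $Z^t_\ve$.
\end{proof}

\subsection{Preparation: moderate deviations and Cantor sets}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to
$L^2(\mathbb R_+,e^{-y}dy)$, and let $\mathcal H$ be the orthogonal complement
of the functions $1$ and $y$. The projection of $\ind{y>x}$ onto $\mathcal H$
is
\[
 f_x(y)=\ind{y>x}-e^{-x}-xe^{-x}(y-1),\qquad
 \|f_x\|_2^2=e^{-x}-(1+x^2)e^{-2x}.
\]
A function $g$ has $Q(g)<\infty$ if and only if $-g'(y)e^y$ belongs to $L^2$,
is orthogonal to $y$, and $g(\infty)=0$. In that case
$-g'(y)e^y=a(2-y)+\phi(y)$ with $a\in\mathbb R$ and $\phi\in\mathcal H$, and
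\begin{equation}\label{param}
 g(x)=a(1-x)e^{-x}+\langle\phi,f_x\rangle,\qquad g(0)=a,\qquad
 Q(g)=3a^2+\|\phi\|_2^2 .
\end{equation}

\begin{lemma}[Moderate deviations]\label{L:mdp}
Let $Z=Z^t_\ve$ and $\eta>0$.
\begin{enumerate}
\item[(i)] If $Q(g)<\gamma$, then $\PP(\|Z-g\|<\eta)\ge\ve^\gamma$ for small
$\ve$.
\item[(ii)] For each $r\ge0$ there is $\gamma>r$ such that
$\PP(\dist(Z,\KK_r)>\eta)\le\ve^\gamma$ for small $\ve$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a random quantity \emph{negligible} if, for all $\eta',K>0$, its modulus
exceeds $\eta'$ with probability $O(\ve^K)$. Write the masses as $E_i/S$,
$i\le N=N^t_\ve$. Here the $E_i$ are independent standard exponential
variables, independent of $N$, and $S=\sum_{i\le N}E_i$. By Lemma~\ref{L:N} and
Bernstein's inequality, $(N-n)/n^{0.6}$ and $(S-n)/n^{0.6}$ are negligible. For
fixed $x<\infty$ and $|S-n|\le n^{0.6}$, Taylor's formula gives
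\[
 bZ(xn/S)=\sum_{i\le N}\ind{E_i>x}-ne^{-xn/S}
 =\sum_{i\le N}f_x(E_i)+(N-n)(1-x)e^{-x}+O(n^{0.2}).
\]
The difference $Z(xn/S)-Z(x)$ is negligible by Lemma~\ref{L:inc}(i). By
Bernstein's inequality, so is $b^{-1}$ times the change caused by summing up to
$n$ instead of $N$. Hence, up to a negligible term,
\[
 Z(x)=\frac{N-n}b\,(1-x)e^{-x}+\frac1b\sum_{i\le n}f_x(E_i).
\]

Fix $x_1,\dots,x_m$. We use large deviation principles with speed $\ell$. By
Lemma~\ref{L:N}, $(N-n)/b$ satisfies one with rate $3a^2$. The vector
$(b^{-1}\sum_{i\le n}f_{x_j}(E_i))_j$ is independent of $N$, and its limiting
logarithmic moment generating function is
$\frac14\|\sum_j\lambda_jf_{x_j}\|_2^2$. By the G\"artner--Ellis theorem its
rate at $z\in\mathbb R^m$ is
$\inf\{\|\phi\|_2^2:\phi\in\mathcal H,\ \langle\phi,f_{x_j}\rangle=z_j
\text{ for all }j\}$. The contraction principle and \eqref{param} now show that
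$(Z(x_j))_j$ satisfies a large deviation principle with the good rate function
\[
 z\mapsto\inf\{Q(g):g(x_j)=z_j\text{ for all }j\}.
\]
Take $K>\gamma$ in case (i), and $K>r$ in case (ii). Choose the $x_j$ so that
the points $e^{-x_j}$ are sufficiently dense in $[0,1]$. By \eqref{holder} and
Lemma~\ref{L:inc}(i), outside an event of probability $\ve^K$,
\[
 \|Z-g\|\le\max_j|Z(x_j)-g(x_j)|+\eta/2\qquad\text{for all }g\in\KK_K .
\]
So (i) follows from the lower bound for an open ball. Statement (ii) follows
from the upper bound for the closed set of $z$ at distance at least $\eta/2$
from the image of $\KK_r$, on which the infimum of the rate exceeds $r$.
\end{proof}

\begin{lemma}[A Cantor construction]\label{L:cantor}
Let $0<\beta<1$. For each $j\in\mathbb N$ let $\delta_j\in(0,1]$, and let
$A_j(\ve)$ be sets with the following property for small $\ve$: every
subinterval of $\TT$ of length $\ve^\beta$ contains a closed interval of length
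$\delta_j\ve$ that lies in $A_j(\ve)$. Then
$\dim\big(\TT\cap\bigcap_jA_j(\ve_j)\big)\ge\beta$ for some sequence
$\ve_j\to0$.
\end{lemma}
\begin{proof}
Put $l_0=|\TT|$ and $l_j=\delta_j\ve_j$, and start from $\TT$. Inside each
interval of stage $j-1$, choose $m_j=\lfloor l_{j-1}/(2\ve_j^\beta)\rfloor$
closed intervals of length $l_j$ that lie in $A_j(\ve_j)$ and are separated by
gaps of at least $\ve_j^\beta$. By \cite[Example~4.6]{Fa03}, the limit set has
dimension at least
\[
 \liminf_j\frac{\log(m_1\cdots m_j)}{-\log(m_{j+1}\ve_{j+1}^\beta)}
 \ge\liminf_j\frac{\log m_j}{\log(4/l_j)} .
\]
The right side equals $\beta$ if $\ve_j$ decreases fast enough.
\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}
Fix $\eta>0$, take $\delta$ from Proposition~\ref{P:equi}, and let
$\ve_k=(1+\delta)^{-k}$.

\step{Step 1: Upper bounds.} For $r\le1$, let $B_k$ be the set of
$t\in\delta\ve_k\mathbb Z\cap[0,T]$ with $\dist(Z^t_{\ve_k},\KK_r)>\eta$. By
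Lemma~\ref{L:mdp}(ii), $\EE|B_k|\le C\ve_k^{\gamma-1}$ for some $\gamma>r$.
Hence $\sum_k|B_k|\ve_k^{1-r}<\infty$ almost surely. By
Proposition~\ref{P:equi}, if $k$ is large,
$\ve_k\le\ve<\ve_{k-1}$ and $\dist(Z^t_\ve,\KK_r)>2\eta$, then $t$ is within
$\delta\ve_k$ of $B_k$.

For $r=1$, the sets $B_k$ are eventually empty. For $r<1$, they give a covering
of the exceptional times. Letting $\eta\to0$, we obtain almost surely, for all
rational $r\in[0,1)$,
\begin{equation}\label{upper}
 \sup_{t\in\TT}\dist(Z^t_\ve,\KK_1)\to0,\qquad
 \dim\Big\{t\in\TT:\limsup_{\ve\to0}\dist(Z^t_\ve,\KK_r)>0\Big\}\le1-r .
\end{equation}

\step{Step 2: Lower bounds.} Let $Q(g)<\gamma'<\gamma<1$. Cover $[0,T]$ by
consecutive cells of length $\ve_k^{1-\gamma}/4$. Each cell contains at least
$\ve_k^{-\gamma}/5$ times $t$ that are $\ve_k$ apart, and the corresponding
$Z^t_{\ve_k}$ are independent. By Lemma~\ref{L:mdp}(i), the probability that
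none is within $\eta$ of $g$ is at most $\exp(-\ve_k^{\gamma'-\gamma}/5)$. So,
almost surely for large $k$, every cell contains a time with
$\|Z^t_{\ve_k}-g\|<\eta$.

Do this for all rational $\gamma$ and $\eta$, and for all $g$ in a countable
set that is dense in each $\KK_r$ with $r$ rational. With
Proposition~\ref{P:equi} we find that almost surely, for all such $\gamma,\eta$
and \emph{all} $g$ with $Q(g)<\gamma$:
\begin{equation}\label{lower}
 \parbox{0.8\textwidth}{for small $\ve$, every subinterval of $\TT$ of length
 $\ve^{1-\gamma}$ contains a closed interval of length $\delta\ve/2$ on which
 $\|Z^t_\ve-g\|<3\eta$.}
\end{equation}

\step{Step 3: Conclusion.} The set $\{Q<1\}$ is dense in the compact set
$\KK_1$. So \eqref{upper} and \eqref{lower} prove Theorem~\ref{T1}. In the
first formula of Theorem~\ref{T2}, the upper bound is \eqref{upper} with
$r\uparrow Q(g)$. The lower bound follows from \eqref{lower} and
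Lemma~\ref{L:cantor}, with $\eta=1/j$ and $\gamma\downarrow Q(g)$. In the
second formula the quotient equals $\pm\sqrt3\,Z^t_\ve(0)$. Since
$3g(0)^2\le Q(g)$, the upper bound is \eqref{upper} with $r\uparrow a^2$. The
lower bound is the first formula for $g(x)=\pm a(1-x)e^{-x}/\sqrt3$.\qed

\subsection{Proof of Corollary~\ref{C}}
The expressions under $\sup_t$ in \eqref{C1} and \eqref{C2} are $2|Z^t_\ve(0)|$
and $\|Z^t_\ve(0)-Z^t_\ve\|$. By Theorem~\ref{T1}, the limits are the maxima of
these functionals over $\KK_1$. By \eqref{param} and the Cauchy--Schwarz
inequality,
\[
 \max_{g\in\KK_1}g(0)^2=\tfrac13,\qquad
 \max_{g\in\KK_1}\big(g(0)-g(x)\big)^2
 =\tfrac13\big(1-(1-x)e^{-x}\big)^2+\|f_x\|_2^2 ,
\]
which gives the stated constants. Next,
\[
 n^{p-1}\sum_iF_i^t(\ve)^p=\int_0^\infty px^{p-1}\,\frac{G^t_\ve(x/n)}n\,dx .
\]
The integrand vanishes for $x>C\ell^2$, by Proposition~\ref{P:equi}. So the
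integral is $p!+O(\sqrt{\ve\ell}\,\ell^{2p})$, uniformly in $t\in\TT$. For
$p=2$ this says that $\mu_t^{\otimes2}(r_t<\ve)\sim\ve$ uniformly. The last
claim now follows from
$\int e^{-\lambda r_t}d\mu_t^{\otimes2}
=\int_0^\infty\lambda e^{-\lambda\ve}\mu_t^{\otimes2}(r_t<\ve)\,d\ve$.\qed

\section{Preparation: Two estimates for general $\Lambda$}\label{S:prep}
From now on $n$ denotes a sample size.

\subsection{The ancestors of a sample}

\begin{lemma}[Separating the common noise]\label{L:noise}
Let $0<\theta<\frac12$. For $t\in[-1,T+1]$, $n\in\mathbb N\cup\{\infty\}$ and
$k\ge2$ there are events $\mathcal E(t,n,k)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $K$, we have
$\sup_{t,n}\PP(\mathcal E(t,n,k)^c)=O(k^{-K})$.
\item[(ii)] There is an almost surely finite $k_0$, depending only on $L$ and
not on $t$ or $n$, such that on $\mathcal E(t,n,k)\cap\{k\ge k_0\}$
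\[
 \Big|\log\frac{N_n(s,t)}{v_{t-s}(n)}\Big|\le\omega([s,t])+k^{-\theta}
 \qquad\text{for all }s\in[t-1,t)\text{ with }v_{t-s}(n)>k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat $k<n<\infty$. For $n\le k$ there is nothing to prove, and
for $n=\infty$ we can take the $\limsup$ of the events for finite $n$.

Run time backwards from $t$, and let $Y_r=N_n((t-r)-,t)$. An event $(t-r,x,B)$
that meets $Y_{r-}=y$ lineages removes $D=(|B\cap[y]|-1)^+$ of them. Put
$\xi=D/y$. The rate of decrease in state $y$ is
\[
 \bar\psi(y)=c\binom y2+\int\big(yx-1+(1-x)^y\big)\,\nu(dx).
\]
Since $0\le e^{-yx}-(1-x)^y\le yx^2/2$, we have
\begin{equation}\label{psibar}
 0\le h(y)-\bar\psi(y)/y\le|\Lambda|/2 .
\end{equation}
Let $\kappa=k/\log k$ and $\tau=1\wedge\inf\{r:Y_r<\kappa\}$. Let $M$ be the
compensated sum of $\xi-x$ over all events, stopped at $\tau$. Its quadratic
variation is $[M]=\sum(\xi-x)^2$.

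\step{Step 1: Moments of $M$.} Consider an event of size $x>0$ in a state
$y\ge\kappa$, and put $z=yx$. The usual bounds on binomial moments give, for
$p\ge2$,
\[
 \EE|D-z|^p\le C_pz^2\quad(z\le1),\qquad
 \EE|D-z|^p\le C_pz^{p/2}\quad(z\ge1).
\]
Also $\EE D\ge(z^2\wedge z)/12$. For $z\le1$ this follows from
$\EE D\ge\binom y2x^2(1-x)^{y-2}$, and for $z\ge1$ from the convexity of
$\EE D$ in $x$. Hence
\[
 \EE(\xi-x)^2\le Cy^{-2}\EE D,\qquad
 \EE|\xi-x|^p\le C_px^2y^{-p/2}\quad(p\ge4).
\]
Events of size $0$ cause jumps $1/y$ at rate $c\binom y2$. Altogether, for
$p\ge4$,
\[
 \langle M\rangle_\tau\le CA_\tau,\quad\text{where }
 A_r=\int_0^{r\wedge\tau}\frac{\bar\psi(Y_q)}{Y_q^2}\,dq,\qquad\text{and}\qquad
 \EE\sum|\Delta M|^p\le C_p\kappa^{-p/2}.
\]
The process $\min(1/Y_r,2/\kappa)$ is non-decreasing and at most $2/\kappa$.
From a state $y\ge\kappa$ it jumps by at least $D/y^2$. So, at any time, the
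conditional mean of the future increase of $A$ is at most $2/\kappa$. Writing
$A_\tau^j$ as $j!$ times an ordered multiple integral, and conditioning
successively, we get $\EE A_\tau^j\le j!\,(2/\kappa)^j$.

The Burkholder--Rosenthal inequality bounds $\EE\sup|M|^p$ by
$C_p(\EE\langle M\rangle_\tau^{p/2}+\EE\sum|\Delta M|^p)$. Together with the
Burkholder--Davis--Gundy inequality, it yields for even $p\ge4$
\[
 \EE\big[\sup|M|^p+[M]_\tau^{p/2}\big]\le C_p\kappa^{-p/2},
\]
uniformly in $t$ and $n$. Fix $\theta'\in(\theta,\frac12)$. By Markov's
inequality, (i) holds for
\[
 \mathcal E(t,n,k)=\big\{\sup|M|+[M]_\tau^{1/2}\le k^{-\theta'}\big\}.
\]

\step{Step 2: An equation for $\log Y$.} We work on this event. Constants may
now depend on the path of $L$ on $[-2,T+1]$. On that interval
$\max\Delta_u<1$ and $\sum\Delta_u^2<\infty$. For large $k$, therefore, all
$\xi$ up to time $\tau$ stay away from $1$, and
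$|\varphi(\xi)-\varphi(x)|\le C(x+|\xi-x|)|\xi-x|$. By the Cauchy--Schwarz
inequality, $\sum|\varphi(\xi)-\varphi(x)|\le Ck^{-\theta'}$.

Now $\log Y_r=\log n-\sum\xi-\sum\varphi(\xi)$, with sums over the events up to
time $r$. The sum $\sum\xi$ equals its compensator
$\int_0^r\bar\psi(Y_q)/Y_q\,dq$, plus $M_r$, plus the compensated sum of the
sizes $x$. For $r\le\tau$ we obtain
\begin{gather*}
 \log Y_r=\log n-\int_0^rh(Y_q)\,dq+w_r,\\
 w_r=-(L_t-L_{(t-r)-})+\int_0^r\Big(h(Y_q)-\frac{\bar\psi(Y_q)}{Y_q}\Big)dq
 +O(k^{-\theta'}).
\end{gather*}

\step{Step 3: Comparison.} This step is a variant of \cite[Lemma~10]{BBL10}.
The function $d_r=\log(Y_r/v_r(n))$ satisfies $d_0=0$ and
\[
 d_r=w_r-\int_0^r\big(h(Y_q)-h(v_q(n))\big)\,dq .
\]
The integrand has the sign of $d_q$. Suppose that $d_r>0$, and let
$r_0=\sup\{q\le r:d_q\le0\}$. Then $d_r\le w_r-w_{r_0}$ or
$d_r\le w_r-w_{r_0-}$. The case $d_r<0$ is symmetric. Thus
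\begin{equation}\label{osc}
 |d_r|\le\sup_{q,q'\le r}|w_q-w_{q'}|,\qquad r\le\tau .
\end{equation}
In particular $|d_\tau|\le C$. If $\tau<1$, then $Y_\tau<\kappa$, and so
$v_\tau(n)\le e^C\kappa<k$ for large $k$. Hence $v_{t-s}(n)>k$ implies
$t-s\le\tau$. Letting $r\uparrow t-s$ in \eqref{osc} and using \eqref{psibar}
gives (ii).
\end{proof}

\subsection{The limiting family sizes}

\begin{lemma}[Anti-concentration]\label{L:anti}
For all $r,y>0$ and $\delta\in(0,1]$, we have
$m_r([y,ye^\delta])\le7\sqrt\delta$.
\end{lemma}
\begin{proof}
Write $v=v_r$ and $m=m_r$. Let $W\ge0$ be the scale function of $\psi$. It is
non-decreasing, with Laplace transform $1/\psi$ \cite[Section~VII.2]{Be96}.
Monotonicity gives $1/\psi(\lambda)\ge W(y)e^{-\lambda y}/\lambda$, and so
$W(y)\le e/h(1/y)$.

Expand $\psi(v(1-z))=\sum_{j\ge0}a_jz^j$ for $z\in[0,1]$. Then
$a_1=-v\psi'(v)$, and all other coefficients are non-negative. Setting $z=1$
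shows that $\sum_{j\ne1}a_j=v\psi'(v)$. This is at most $2\psi(v)$, because
$\psi(q)/q^2$ is non-increasing. Let $\widehat m$ be the Laplace transform of
$m$. By \eqref{vfacts} and \eqref{mdef},
\[
 v\int ye^{-\lambda y}\,m(dy)
 =\frac{\psi\big(v(1-\widehat m(\lambda))\big)}{\psi(\lambda)}
 =\sum_{j\ge0}a_j\frac{\widehat m(\lambda)^j}{\psi(\lambda)} .
\]
Inverting the transforms, we get
$v\,y\,m(dy)=\sum_ja_j(W*m^{*j})(y)\,dy\le2\psi(v)W(y)\,dy$. Since $h$ is
increasing and $h(q)/q$ is non-increasing,
\[
 m(dy)\le2e\,\frac{h(v)}{h(1/y)}\,\frac{dy}y\le2e\max(1,vy)\,\frac{dy}y .
\]
So the part of the interval below $\delta^{-1/2}/v$ has measure at most
$2e\sqrt\delta$. The rest has measure at most $\sqrt\delta$, as $m$ has mean
$1/v$.
\end{proof}

\section{Proof of Theorems~\ref{T3}, \ref{T4} and~\ref{T5}}\label{S:lambda}
Let $\Gamma_k=k^{-3}\mathbb Z\cap[-1,T+1]$. By Lemma~\ref{L:noise}(i) and the
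Borel--Cantelli lemma, we may use Lemma~\ref{L:noise}(ii), almost surely for
large $k$, at all points of $\Gamma_k$ and for any bounded number of prescribed
sample sizes.

\subsection{Proof of Theorem~\ref{T3}}
We use the sample sizes $\infty$ and $n_k=\lceil v_{k^{-2}}\rceil$. By
\eqref{vfacts}, $v_{k^{-3}}\ge2k^3/|\Lambda|>k$ for large $k$, and
$v_{k^{-3}}\ge k\,v_{k^{-2}}$. Since $L$ is locally bounded, there is a random
$C$ such that, for large $k$ and any two neighbouring points $t'<t''$ of
$\Gamma_k$,
\begin{equation}\label{cell}
 N(t',t'')\ge e^{-C}v_{k^{-3}}\ge n_k .
\end{equation}
Given $t\in\TT$ and a small $\ve$, put $s=t-\ve$ and
$k=\lfloor v_\ve/2\rfloor$. Choose neighbouring grid points with
$t'<t\le t''$. We have $t'>s$, because $\ve\ge2/(|\Lambda|v_\ve)$. By
\eqref{flow} and \eqref{cell},
\[
 N_{n_k}(s,t')\le N(s,t)\le N(s,t').
\]
These two bounds involve only events strictly before $t$. Moreover
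$v_{t'-s+k^{-2}}\le v_{t'-s}(n_k)\le v_{t'-s}$, and by the first bound in
\eqref{vfacts} both ends equal $v_\ve(1+O(1/k))$. Lemma~\ref{L:noise} at time
$t'$ now gives
\[
 |\log(N^t_\ve/v_\ve)|\le\omega([s,t'])+k^{-\theta}+O(1/k).
\]
As $\theta<\frac12$ was arbitrary, \eqref{main3} follows. The right side of
\eqref{main3} tends to $0$ for every $t$, because $L$ has left limits.\qed

\subsection{Proof of Theorem~\ref{T4}}
Put $\Phi_n(s,t)=\sum_i\big(1-(1-F_i(s,t))^n\big)$. The proof has four parts.
\begin{itemize}
\item \textbf{Step 1:} $\Phi_n$ stays close to $N_n$ between grid points.
\item \textbf{Step 2:} Laplace transforms converge at times with $\Delta_t=0$.
\item \textbf{Step 3:} Distribution functions converge at these times.
\item \textbf{Step 4:} The times with $\Delta_t>0$.
\end{itemize}

\step{Step 1: Between grid points.} Fix $s<t'<t''$, integers $n,m\ge1$ and
numbers $z,a>0$. We claim that the event
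\begin{equation}\label{bad}
 \begin{gathered}
 N(s,t')\le m,\qquad |N_n(s,t')-z|\le a,\qquad |N_n(s,t'')-z|\le a,\\
 |\Phi_n(s,t)-z|>2a\ \text{ for some }t\in[t',t'')
 \end{gathered}
\end{equation}
has probability at most $2e^{-2a^2/m}$. By right-continuity it is enough to let
$t$ range over a finite set. Let $\tau$ be the first $t$ in this set with
$N(s,t)\le m$ and $|\Phi_n(s,t)-z|>2a$. This is a stopping time for $\zeta$. On
the event \eqref{bad} it is finite, and monotonicity gives
$|N_n(s,\tau)-z|\le a$. Hence $|N_n(s,\tau)-\Phi_n(s,\tau)|>a$.

Condition on $\tau$ and $\zeta_\tau$. By Lemma~\ref{L:sample}, $N_n(s,\tau)$ is
the number of occupied boxes when $n$ balls are thrown independently into at
most $m$ boxes. Its mean is $\Phi_n(s,\tau)$. The indicators of occupation are
negatively associated, so Hoeffding's inequality applies \cite{DR98} and proves
the claim.

\step{Step 2: Laplace transforms.} Fix $\eta\le\frac12$ with
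$1/\eta\in\mathbb N$. Define $\ve_k$ by $v_{\ve_k}=k$. For $1\le j<1/\eta$, let
$n_{k,j}$ be the least integer $n$ with $v_{\ve_k}(n)\ge j\eta k$. By
\eqref{vfacts}, $v_{\ve_k}(n_{k,j})=j\eta k+O(1)$.

For neighbouring points $t'<t''$ of $\Gamma_k$, put $s=t'-\ve_k$. Apply
Lemma~\ref{L:noise} at $t'$ and $t''$, with $\lfloor\eta k/2\rfloor$ in place
of $k$ and with the sample sizes $n_{k,j}$ and $\infty$. Almost surely for
large $k$, the condition $\omega([s,t''])\le\eta/2$ then implies the first line
of \eqref{bad}, with $n=n_{k,j}$, $m=2k$, $z=j\eta k$ and $a=\eta k$. By Step~1
and the Borel--Cantelli lemma, it also implies
\begin{equation}\label{phi}
 |\Phi_{n_{k,j}}(s,t)-j\eta k|\le2\eta k
 \qquad\text{for all }t\in[t',t'')\text{ and all }j .
\end{equation}

Now take any $t\in\TT$ with $\Delta_t=0$, and a small $\ve$. Let
$k=\lfloor v_\ve\rfloor$ and choose the cell $[t',t'')$ that contains $t$. Then
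$s\le t-\ve$ and $v_{t-s}\sim k$. Since $L$ is continuous at $t$, we have
$\omega([s,t''])\to0$ as $\ve\to0$, so \eqref{phi} applies. Merging two
families changes $\Phi_n$ by at most $1$. Hence, by Theorem~\ref{T3},
\[
 |\Phi_n(t-\ve,t)-\Phi_n(s,t)|\le N(t-\ve,t)-N(s,t)=o(k).
\]
Since $0\le e^{-nF}-(1-F)^n\le nF^2e^{-nF}\le F$ for $F\in[0,1]$, the sum
$\sum_i(1-e^{-nF_i^t(\ve)})$ is within $1$ of $\Phi_n(t-\ve,t)$. Also
$0\le v_\ve(n)-v_{\ve_k}(n)\le v_\ve-v_{\ve_k}\le1$, as $\psi$ is increasing.
Therefore the two increasing functions
\[
 \lambda\mapsto\sum_i\big(1-e^{-\lambda F_i^t(\ve)}\big)
 \qquad\text{and}\qquad\lambda\mapsto v_\ve(\lambda)
\]
differ by at most $2\eta k+o(k)$ at $0$, at $\infty$ and at each $n_{k,j}$.
Between consecutive points the second function increases by $\eta k+O(1)$.

Let $\rho_\ve$ be the empirical probability measure of the masses $F_i^t(\ve)$.
Letting $\eta\to0$ and using \eqref{mdef}, we conclude that almost surely, for
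all $t$ with $\Delta_t=0$,
\begin{equation}\label{laplace}
 \sup_{\lambda>0}|\widehat\rho_\ve(\lambda)-\widehat m_\ve(\lambda)|\to0 .
\end{equation}

\step{Step 3: Distribution functions.} Suppose that \eqref{main4} fails at such
a time. Then there are $\ve_i\to0$ and $y_i>0$ such that the masses of
$(y_i,\infty)$ under $\rho_{\ve_i}$ and $m_{\ve_i}$ stay a fixed distance
apart. Take the images of both measures under $y\mapsto y/y_i$. Along a
subsequence they converge weakly on $[0,\infty]$. By \eqref{laplace} the two
limits have the same Laplace transform, so they coincide. By
Lemma~\ref{L:anti} the common limit has no atom at $1$. So the two masses of
$(1,\infty]$ have the same limit, a contradiction.

\step{Step 4: Times of large events.} For fixed $t$ we have $\Delta_t=0$ almost
surely, so \eqref{main4} holds at $t$. Insert an independent event $(t,x,B)$ of
size $x\in(0,1)$. The set $B$ has frequency $x$. For every $\ve$, the insertion
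therefore multiplies all masses $F_i^t(\ve)$ by $1-x$ and then adds $x$ to one
of them. The new value of $G^t_\ve((1-x)y)$ is within $1$ of the old value of
$G^t_\ve(y)$, so \eqref{main4} still holds. By the Mecke formula, the expected
number of events of positive size at which \eqref{main4} fails is zero.\qed

\subsection{Proof of Theorem~\ref{T5}}
Here $\psi(q)=q\int_0^1(1-e^{-qx})\nu([x,1))\,dx\asymp q^\alpha$ for large $q$.
Thus $v_\ve\asymp\ve^{-1/(\alpha-1)}$. Since $2(\alpha-1)<\alpha$, we can
choose $\theta<\frac12$ with $v_\ve^{-\theta}=O(\ve^{1/\alpha})$.

\step{Step 1: Upper bound on the dimension.} For $x\le\frac12$, the oscillation
of $L$ on an interval of length $r$ exceeds $x$ with probability at most
$Crx^{-\alpha}$. Indeed, this bounds the probability of an event of size above
$x$. In the absence of such events, $L$ is the sum of a martingale with
variance at most $Crx^{2-\alpha}$ and a process whose total variation has mean
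at most $Crx^{1-\alpha}$. Doob's and Markov's inequalities give the bound.

Let $0<\beta<1/\alpha$ and $H(t)<\beta$. By \eqref{main3}, for infinitely many
$j$ the time $t$ lies in an interval $[i2^{-j},(i+2)2^{-j}]$ on which $L$
oscillates by more than $2^{-j\beta}$. The expected number of such intervals
that meet $\TT$ is $O(2^{j\alpha\beta})$. Hence
$\dim\{t\in\TT:H(t)<\beta\}\le\alpha\beta$ almost surely. Rational values of
$\beta$ give the upper bound for all $\beta$.

\step{Step 2: Events that force a deviation.} Call an event $(u,x,B)$ with
$x>0$ \emph{regular} if $|B\cap[y]|\ge xy/2$ for all $y\ge8/x$. The sequence
$|B\cap[y]|/y$ is a reverse martingale. By Doob's inequality, an event is
regular with probability at least $\frac12$. So regular events of size at least
$x$ occur at rate at least $x^{-\alpha}/C$ for small $x$. By the
Borel--Cantelli lemma, almost surely, for every $\alpha'<\alpha$ and all small
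$x$,
\begin{equation}\label{dense}
 \text{each subinterval of $[0,T]$ of length $x^{\alpha'}$ contains a regular
 event of size at least $x$.}
\end{equation}

For $0<\beta<1$, let $A(\ve)$ be the set of $t$ such that $[t-\ve,t)$ contains
a regular event of size at least $\ve^\beta$. We claim that $H(t)\le\beta$ if
$t\in A(\ve)$ for arbitrarily small $\ve$. Let $u$ be the time of such an
event. By Theorem~\ref{T3}, for small $\ve$ we have
$N(u,t)\ge v_{t-u}/2\ge8\ve^{-\beta}$. Regularity then gives
\[
 N(u,t)-N(u-,t)\ge\tfrac14\ve^\beta N(u,t)\ge\tfrac18\ve^\beta v_{t-u}.
\]
Since $v$ is continuous, $|N^t_r/v_r-1|\ge\ve^\beta/20$ for some $r\le2\ve$.
This proves the claim.

\step{Step 3: Lower bounds.} If $1/\alpha<\beta<1$, then \eqref{dense} shows
that $\TT\subset A(\ve)$ for small $\ve$. Hence $H\le1/\alpha$ on $\TT$, and
$\TT$ was arbitrary. If $0<\gamma<\alpha\beta\le1$, then \eqref{dense} shows
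that, for small $\ve$, every subinterval of $\TT$ of length $\ve^\gamma$
contains an interval $[u+\ve/2,u+\ve]\subset A(\ve)$. Lemma~\ref{L:cantor} and
Step~2 give $\dim\{t\in\TT:H(t)\le\beta\}\ge\gamma$. Let
$\gamma\uparrow\alpha\beta$.\qed

\begin{thebibliography}{99}\small
\bibitem{Al99} D.~Aldous. Deterministic and stochastic models for coalescence
(aggregation and coagulation): a review of the mean-field theory for
probabilists. \emph{Bernoulli} 5 (1999), 3--48.
\bibitem{Ba15} P.~Balan\c{c}a. Uniform multifractal structure of stable trees.
arXiv:1508.00229.
\bibitem{BB09} J.~Berestycki and N.~Berestycki. Kingman's coalescent and
Brownian motion. \emph{ALEA} 6 (2009), 239--259.
\bibitem{BBL10} J.~Berestycki, N.~Berestycki and V.~Limic. The
$\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38
(2010), 207--233.
\bibitem{BBS07} J.~Berestycki, N.~Berestycki and J.~Schweinsberg.
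Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.} 35
(2007), 1835--1887.
\bibitem{Be96} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press,
1996.
\bibitem{BLG06} J.~Bertoin and J.-F.~Le~Gall. Stochastic flows associated to
coalescent processes III: limit theorems. \emph{Illinois J. Math.} 50 (2006),
147--181.
\bibitem{DM98} P.~Deheuvels and D.~M.~Mason. Random fractal functional laws of
the iterated logarithm. \emph{Studia Sci. Math. Hungar.} 34 (1998), 89--106.
\bibitem{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and
Applications}, 2nd ed. Springer, 1998.
\bibitem{DGP12} A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber. Tree-valued
Fleming--Viot dynamics with mutation and selection. \emph{Ann. Appl. Probab.}
22 (2012), 2560--2615.
\bibitem{DGP13} A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber.
Path-properties of the tree-valued Fleming--Viot process. \emph{Electron. J.
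Probab.} 18 (2013), no.~84.
\bibitem{DPS15} A.~Depperschmidt, P.~Pfaffelhuber and A.~Scheuringer. Some
large deviations in Kingman's coalescent. \emph{Electron. Commun. Probab.} 20
(2015); arXiv:1311.0649.
\bibitem{DK99} P.~Donnelly and T.~G.~Kurtz. Particle representations for
measure-valued population models. \emph{Ann. Probab.} 27 (1999), 166--205.
\bibitem{DR98} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative
dependence. \emph{Random Structures Algorithms} 13 (1998), 99--124.
\bibitem{Fa03} K.~Falconer. \emph{Fractal Geometry}, 2nd ed. Wiley, 2003.
\bibitem{GPW13} A.~Greven, P.~Pfaffelhuber and A.~Winter. Tree-valued
resampling dynamics: martingale problems and applications. \emph{Probab. Theory
Related Fields} 155 (2013), 789--838.
\bibitem{Gu18} S.~Gufler. Pathwise construction of tree-valued Fleming--Viot
processes. \emph{Electron. J. Probab.} 23 (2018), no.~42.
\bibitem{Ja99} S.~Jaffard. The multifractal nature of L\'evy processes.
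\emph{Probab. Theory Related Fields} 114 (1999), 207--227.
\bibitem{KSW18} G.~Kersting, J.~Schweinsberg and A.~Wakolbinger. The size of
the last merger and time reversal in $\Lambda$-coalescents. \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 54 (2018), 1527--1555.
\bibitem{Kh94} D.~Khoshnevisan. Exact rates of convergence to Brownian local
time. \emph{Ann. Probab.} 22 (1994), 1295--1330.
\bibitem{Ki82} J.~F.~C.~Kingman. The coalescent. \emph{Stochastic Process.
Appl.} 13 (1982), 235--248.
\bibitem{LT15} V.~Limic and A.~Talarczyk. Second-order asymptotics for the
block counting process in a class of regularly varying $\Lambda$-coalescents.
\emph{Ann. Probab.} 43 (2015), 1419--1455.
\bibitem{OT74} S.~Orey and S.~J.~Taylor. How often on a Brownian path does the
law of iterated logarithm fail? \emph{Proc. London Math. Soc.} 28 (1974),
174--192.
\end{thebibliography}
\end{document}
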